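\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lsm}{\lesssim}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Maxwell--Dirac with point nuclei]{Almost critical well-posedness for the Maxwell--Dirac system with point nuclei}
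\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We study the Maxwell--Dirac system on $\R^{1+3}$ in the external potential
$$V(x)=-\sum_{j=1}^p\frac{\nu_j}{|x-R_j|},\qquad 0<|\nu_j|<1.$$
We prove local well-posedness for spinors in $H^s$ and electromagnetic fields in $H^{s-1/2}$ whenever $0<s<\frac12+(1-\max_j\nu_j^2)^{1/2}$. This reaches the almost critical regularity that D'Ancona, Foschi and Selberg obtained for $V=0$, and it solves a problem posed by Kieffer. The upper bound on $s$ is optimal, since some Schwartz spinors leave the endpoint space instantly. The main step is a comparison between the Bourgain spaces of the Dirac--Coulomb operator and those of the free Dirac operator.
\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the Maxwell--Dirac system with point nuclei,
\begin{equation}\label{MDC}\tag{MDC}
\left\{
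\begin{aligned}
&i\partial_t\psi=(-i\alpha\cdot\nabla+m\beta+V)\psi-(A_0+\alpha\cdot\bA)\psi,\\
&\nabla\cdot E=|\psi|^2,\qquad \nabla\times B-\partial_tE=\jb{\alpha\psi,\psi},\\
&E=\nabla A_0-\partial_t\bA,\qquad B=\nabla\times\bA,\\
&(\psi,E,B)|_{t=0}=(\psi_0,E_0,B_0).
\end{aligned}
\right.
\end{equation}
Here $\psi:\R^{1+3}\to\C^4$ is the spinor, $A=(A_0,\bA)$ is the real four-potential, $m\ge0$, and $\alpha=(\alpha^1,\alpha^2,\alpha^3)$ and $\beta$ are the standard Dirac matrices. The external potential is
$$
V(x)=-\sum_{j=1}^p\frac{\nu_j}{|x-R_j|},\qquad 0<|\nu_j|<1,
$$
with distinct points $R_1,\dots,R_p\in\R^3$. The data must satisfy
\begin{equation}\label{constraint}
\nabla\cdot E_0=|\psi_0|^2,\qquad \nabla\cdot B_0=0.
\end{equation}
We work in the Lorenz gauge, normalized as in \cite{DFS}:
\begin{equation}\label{gauge}
\partial_tA_0=\nabla\cdot\bA,\qquad A_0(0)=0,\qquad \bA(0)=(-\Delta)^{-1}\nabla\times B_0.
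\end{equation}
Our aim is to find all $s>0$ for which this problem is locally well-posed in $H^s\times H^{s-1/2}\times H^{s-1/2}$.

The system describes a relativistic electron in an atom or a molecule, coupled to the electromagnetic field that it generates. The number $\nu_j$ is the atomic number $Z_j$ times the fine structure constant, so the subcritical range $|\nu_j|<1$ covers $Z_j\le137$. For $V=0$ the local theory is well developed. Gross \cite{Gross} constructed regular solutions. Bournaveas \cite{Bou} proved well-posedness for $s>1/2$, and Masmoudi and Nakanishi \cite{MN1,MN2} treated $s=1/2$. D'Ancona, Foschi and Selberg \cite{DFS} then found the full null structure of the system and reached every $s>0$. The exponent $s=0$ is critical for scaling, and Selberg and Tesfahun \cite{ST} proved ill-posedness below it.

With nuclei, the linear theory has been studied extensively. The operator
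$$
D_V=D_0+m\beta+V,\qquad D_0=-i\alpha\cdot\nabla,
$$
has a distinguished self-adjoint realization \cite{Nen,Kla,ELS}. Local smoothing and Strichartz estimates for one nucleus can be found in \cite{CS,CSZ,Dan,CDS,Str26}, and nonlinear models of Hartree type were treated in \cite{CSN,Dan}. Much less is known for the coupling to the Maxwell field. Kieffer \cite[discussion of (4.58)]{Kie} observed that Gross's argument can be adapted to one nucleus with $0\le\nu<\sqrt3/2$. He posed the problem of lowering the regularity to that of \cite{DFS}. We know of no later work on this problem, and of no well-posedness result for \eqref{MDC} at any regularity when some $|\nu_j|\ge\sqrt3/2$.

The difficulty is that $V$ scales like $D_0$. The null form estimates of \cite{DFS} hold in the Bourgain spaces $X^{s,b}$ of $D_0$ with $b>1/2$. A wave of frequency $N$ that focuses on a nucleus changes by a quantity of order one in time $N^{-1}$, and this costs a factor $N^{b-1/2}$ in these norms. The potential also limits the regularity of the linear flow. Near the most highly charged nucleus, solutions typically behave like $|x-R_j|^{\gamma-1}$, which lies in $H^s_{\rm loc}$ only for $s<s_*$. Here
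\begin{equation}\label{sstar}
\gamma:=\sqrt{1-\max_j\nu_j^2}\in(0,1),\qquad s_*:=\frac12+\gamma.
\end{equation}

We iterate in the Bourgain spaces $Y^{s,b}$ of $D_V$. The link with the free theory is the embedding
\begin{equation}\label{intro-embed}
Y^{s,b'}\subset X^{s,b},\qquad 0\le b<\frac12,\quad b'>b,\quad |s|<\min\Big\{\gamma,\frac12\Big\}.
\end{equation}
Its proof distinguishes two regions for a Dirac--Coulomb wave of energy $\lambda$.

In the first region the spatial frequency is comparable to $\lambda$. To measure the part of the wave at distance $L$ from the free light cone, we remove balls of radius $L^{-1}$ around the nuclei. By local smoothing the wave is small in these balls on average in time. Outside them it almost solves the free equation.

In the second region the spatial frequency is far from $\lambda$, so the difference is supplied by $V$. This interaction is non-resonant, and dividing by the phase gains one derivative. It is a normal form reduction in the sense of Shatah \cite{Sha}, of the kind used for rough and singular coefficients in Schr\"odinger equations in \cite{BLW,BCN}.

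To apply \eqref{intro-embed} we need nonlinear estimates with $b<1/2$. They follow by interpolating the estimates of \cite{DFS} with elementary bounds in $L^2_tH^2_x$. This handles small $s$. For $s>1/2$ we use no dispersion of the spinor and place all space-time integrability on the Maxwell field. A second interpolation, in the spaces $Y^{s,b}$, covers the whole interval $0<s<s_*$. At $s=s_*$ we detect the coefficient of $|x-R_j|^{\gamma-1}$ in time averages of the nonlinear solution.

Our result is the following. The equations are understood in the sense of distributions, and $Y^{s,b}_T$ is defined in Section \ref{sec:pre}.

\begin{thm}\label{thm-main}
Let $m\ge0$ and $0<|\nu_j|<1$ for all $j$, and let $s_*$ be given by \eqref{sstar}.
\begin{enumerate}
\item[(1)] Let $0<s<s_*$. There is $b>1/2$ with the following property. For all data $(\psi_0,E_0,B_0)\in H^s\times H^{s-1/2}\times H^{s-1/2}$ satisfying \eqref{constraint}, the problem \eqref{MDC}, \eqref{gauge} has a solution
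$$
(\psi,E,B)\in C([-T,T];H^s\times H^{s-1/2}\times H^{s-1/2}),\qquad A\in C([-T,T];L^2+L^\infty),
$$
where $T>0$ is uniform on bounded sets of data. It is the unique solution with $\psi\in Y^{s,b}_T$. If $s>1/2$, it is the unique solution with $\psi\in C([-T,T];H^s)$. The charge $\|\psi(t)\|_{L^2}^2$ is conserved, and the solution depends real-analytically on $\psi_0$, $B_0$ and the divergence-free part of $E_0$.

\item[(2)] There are arbitrarily small $\psi_0\in\mathcal S(\R^3)$ such that the solution with $E_0=\nabla\Delta^{-1}|\psi_0|^2\in\bigcap_kH^k$ and $B_0=0$ satisfies
$$
\psi\notin L^1([0,T'];H^{s_*})\qquad\text{for every }0<T'\le T.
$$
In particular, local existence in $H^s\times H^{s-1/2}\times H^{s-1/2}$ fails for every $s\ge s_*$.
\end{enumerate}
\end{thm}

Part (1) solves Kieffer's problem, for any number of nuclei and all subcritical charges. Together, the two parts decide local well-posedness for every $s>0$. When some $|\nu_j|\ge\sqrt3/2$ we have $s_*\le1$, so part (2) shows that no $H^1$ theory exists there. We do not treat the critical cases $s=0$ and $|\nu_j|=1$. The null structure enters only through the estimates of \cite{DFS}, which we quote in Lemma \ref{lem:DFS}.

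Section \ref{sec:pre} contains the notation, the linear estimates for $D_V$ and the proof of \eqref{intro-embed}. The nonlinear estimates and the proof of Theorem \ref{thm-main} are in Section \ref{sec:proof}.

\section{Preliminary}\label{sec:pre}

\subsection{Notation} The following conventions hold throughout.

$\bullet$ $X\lsm Y$ means $X\le CY$, where $C$ may depend on $m$, on $V$ and on the exponents. $X\sim Y$ means $X\lsm Y\lsm X$.

$\bullet$ $\|\cdot\|$ is the norm of $L^2(\R^3)$ or $L^2(\R^{1+3})$, according to the argument. The inner products of $\C^4$ and $L^2(\R^3)$ are $\jb{\cdot,\cdot}$ and $(\cdot,\cdot)$, both linear in the first entry. Also $\jb{z}=(1+|z|^2)^{1/2}$, $B_R=\{|x|<R\}$ and $I=[-\frac12,\frac12]$. The projection onto divergence-free vector fields is $\mathbb P$.

$\bullet$ For dyadic numbers $N,\lambda,L\ge1$ we use the orthogonal projections
$$
P_N=\one_{[N,2N)}(\jb{\nabla}),\qquad \Pi_\lambda=\one_{[\lambda,2\lambda)}(\jb{D_V}),\qquad Q_L=\one_{[L,2L)}(\jb{i\partial_t-D_0}).
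$$
Here $D_V$ is the self-adjoint operator of Lemma \ref{lem:sa}.

$\bullet$ We fix a radial $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put
$$
w(x)=1+\sum_j|x-R_j|^{-1},\qquad \zeta_L(x)=\prod_j\big(1-\chi(L(x-R_j))\big).
$$
Then $w\lsm L$ on the support of $\zeta_L$, $w\gtrsim L$ on the support of $1-\zeta_L$, and $|\nabla\zeta_L|\lsm L$.

$\bullet$ The free and the adapted Bourgain spaces have the norms
$$
\|\psi\|_{X^{s,b}}=\|\jb{\nabla}^s\jb{i\partial_t-D_0}^b\psi\|,\qquad
\|\psi\|_{Y^{s,b}}=\|\jb{D_V}^s\jb{i\partial_t-D_V}^b\psi\|.
$$
The space of restrictions of $Y^{s,b}$ to $|t|<T$ is $Y^{s,b}_T$. If $\psi_\pm$ are the components of $\psi$ in the positive and negative spectral subspaces of $D_0$, then $\|\psi\|_{X^{s,b}}^2=\sum_\pm\|\psi_\pm\|_{X_\pm^{s,b}}^2$ in the notation of \cite{DFS}.

$\bullet$ By the spectral theorem, both families are weighted $L^2$ spaces, so their indices interpolate linearly. Interpolation always means the complex method, in its multilinear form \cite[Theorem 4.4.1]{BL}. A conjugate-linear argument is handled by passing to the conjugate space.

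\subsection{Useful lemmas}
We begin with four known results.

\begin{lem}[Hardy's inequality]\label{lem:hardy}
For $0\le\sigma<3/2$ we have $\|w^\sigma f\|+\|Vf\|_{H^{\sigma-1}}\lsm\|f\|_{H^\sigma}$. By duality,
\begin{equation}\label{PNV}
\|P_N(Vu)\|\lsm N^{1-\sigma}\|w^\sigma u\|,\qquad 0\le\sigma\le1.
\end{equation}
\end{lem}

\begin{lem}[Distinguished extension, see \cite{Nen,Kla,ELS}]\label{lem:sa}
The operator $D_V$ on $C_c^\infty(\R^3)$ has a unique self-adjoint extension whose domain is contained in $H^{1/2}$.
\end{lem}

The map $D_V:H^{1/2}\to H^{-1/2}$ is bounded and symmetric. Since a self-adjoint operator has no proper symmetric extension,
$$
\Dom(D_V)=\{u\in H^{1/2}:D_Vu\in L^2\}.
$$
This domain is stable under multiplication by $C_c^\infty$ functions. The same statements hold for $D_0-\nu_j|x-R_j|^{-1}$.

\begin{lem}[Improved Strichartz estimate, see \cite{KT}]\label{lem:KT}
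Let $2<q<\infty$ and $1\le M\le N$. If $f=P_Nf$ has Fourier support in a cube of side $O(M)$, then
\begin{equation}\label{KT}
\|e^{\pm it|\nabla|}f\|_{L^q(I;L^\infty)}\lsm M^{\frac32-\frac2q}N^{\frac1q}\|f\|\le M^{1-\frac1q}N^{\frac12}\|f\|.
\end{equation}
\end{lem}

This is the Klainerman--Tataru bound $(MN)^{1/q}$ in $L^q_tL^r_x$, $\frac1q+\frac1r=\frac12$, followed by Bernstein's inequality.

The next lemma concerns only Sobolev spaces of Hilbert-valued functions of $t$, after conjugation by the linear group.

\begin{lem}[Time localization, see \cite{GTV,Tao}]\label{lem:time}
For $|b|<1/2$, multiplication by the indicator of a time interval is bounded on $X^{s,b}$ and $Y^{s,b}$, uniformly in the interval. If $0\le a<1/2<b<1-a$, $T\le1/2$ and $S\subset I$ is an interval, then
\begin{equation}\label{duh}
\begin{gathered}
\|e^{-itD_V}f\|_{Y^{s,b}_T}\lsm\|\jb{D_V}^sf\|,\\
\Big\|\int_0^te^{-i(t-t')D_V}(\one_SG)(t')\dd t'\Big\|_{Y^{s,b}_T}\lsm|S|^{1-a-b}\|G\|_{Y^{s,-a}}.
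\end{gathered}
\end{equation}
\end{lem}

\subsection{The Dirac--Coulomb operator}
In this subsection $h=D_0-\nu/|x|$, where $\nu$ is any one of the $\nu_j$. We start with a weighted elliptic estimate. Related inequalities appear in the extension theory of $h$; see \cite{ADV}.

\begin{lem}\label{lem:ell}
Let $1/2\le\sigma<s_*$. For $u\in\Dom(h)$ and $\lambda>0$,
\begin{equation}\label{ell1}
\||x|^{-\sigma}u\|_{L^2(B_{1/\lambda})}\lsm\||x|^{1-\sigma}hu\|_{L^2(B_{2/\lambda})}+\lambda^\sigma\|u\|_{L^2(B_{2/\lambda})}.
\end{equation}
For $u\in\Dom(D_V)$, $\lambda\ge1$ and $0\le\kappa\le1/2$,
\begin{align}
\|w^\sigma u\|&\lsm\lambda^{\sigma-\kappa}\big(\lambda^{-1}\|w^\kappa D_Vu\|+\|w^\kappa u\|\big)&&\text{if }\sigma\le1,\label{ell2}\\
\|w^\sigma u\|&\lsm\|w^{\sigma-1}D_Vu\|+\|w^{\sigma-1}u\|&&\text{if }\sigma>1.\label{ell3}
\end{align}
\end{lem}

\begin{proof}
Write $x=r\omega$ and $\alpha_r=\alpha\cdot\omega$. Let $\Lambda=1-i\Sigma\cdot(x\times\nabla)$, where $\Sigma$ is the vector of spin matrices. The operator $\Lambda$ is self-adjoint on $L^2(\mathbb S^2;\C^4)$, its spectrum is $\mathbb Z\setminus\{0\}$ with finite multiplicities, and it anticommutes with $\alpha_r$. Moreover, $D_0=-i\alpha_r(\partial_r+(1-\Lambda)/r)$; see \cite[Section 4.6]{Tha}.

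First let $u\in\Dom(h)$ have compact support. Set $r=e^y$, $v=ru$ and $g=i\alpha_rr^2hu$, viewed as functions of $y$ with values in $L^2(\mathbb S^2)$. Then
\begin{equation}\label{ode}
\partial_yv-\cM v=g,\qquad \cM:=\Lambda+i\nu\alpha_r,\qquad \cM^2=\Lambda^2-\nu^2.
\end{equation}
With $\delta=\sigma-\frac12\in[0,\gamma)$,
$$
\|r^{-\sigma}u\|=\|e^{-\delta y}v\|_{L^2_{y,\omega}},\qquad \|r^{1-\sigma}hu\|=\|e^{-\delta y}g\|_{L^2_{y,\omega}}.
$$
The case $\delta=0$ shows that $v,g\in L^2_{y,\omega}$, because $u\in H^{1/2}$ and $hu\in L^2$ has compact support.

On the eigenspace $\Lambda^2=k^2$, the matrix $\cM$ has eigenvalues $\pm\gamma_k$, where $\gamma_k=\sqrt{k^2-\nu^2}\ge\gamma$. Its eigenprojections $\pi_\pm=\frac12(1\pm\cM/\gamma_k)$ are bounded uniformly in $k$. On this eigenspace the only square integrable solution of \eqref{ode} is the convolution of $g$ with
$$
\one_{y>0}\,e^{-\gamma_ky}\pi_--\one_{y<0}\,e^{\gamma_ky}\pi_+.
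$$
This kernel is $O(e^{-\gamma|y|})$. Young's inequality and the orthogonality of the eigenspaces give
$$
\|r^{-\sigma}u\|\lsm\|r^{1-\sigma}hu\|.
$$
Applying this to $\chi(\lambda x)u$ proves \eqref{ell1}.

Now fix $C$ so large that the balls $|x-R_j|\le4/C$ are disjoint. On the $j$-th ball, $D_V$ differs from $D_0-\nu_j|x-R_j|^{-1}$ by a bounded function. We apply \eqref{ell1} around each $R_j$, with $C\lambda$ in place of $\lambda$. We have $w\gtrsim\lambda$ on the balls of radius $2/(C\lambda)$, and $w\lsm\lambda$ outside the balls of radius $1/(C\lambda)$. This gives \eqref{ell2}. The same argument with $\lambda=1$ gives \eqref{ell3}.
\end{proof}

Next we compare Sobolev norms. For one nucleus and $|s|\le1$, see \cite{FMS}.

\begin{lem}\label{lem:equiv}
For $|s|<s_*$ we have $\|\jb{D_V}^sf\|\sim\|f\|_{H^s}$, and the two spaces coincide. Moreover,
\begin{equation}\label{PNPi}
\|P_N\Pi_\lambda\|_{L^2\to L^2}\lsm N/\lambda.
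\end{equation}
\end{lem}

\begin{proof}
By duality we may assume $s>0$. Lemma \ref{lem:hardy} gives $H^1\subset\Dom(D_V)$. This implies \eqref{PNPi} and, by interpolation, $\|\jb{D_V}^sf\|\lsm\|f\|_{H^s}$ for $s\le1$. The last bound extends to $1<s<3/2$ because $D_V$ maps $H^s$ to $H^{s-1}$.

For the converse, by Schur's test it suffices to prove that, for $1/2\le\sigma<s_*$,
\begin{equation}\label{tail}
\|P_Nu\|\lsm(\lambda/N)^\sigma\qquad\text{if }u=\Pi_\lambda u,\quad\|u\|=1,\quad N\ge\lambda.
\end{equation}
The ellipticity of $D_0$ gives
\begin{equation}\label{tail2}
N\|P_Nu\|\lsm\|P_ND_Vu\|+\|P_Nu\|+\|P_N(Vu)\|.
\end{equation}
If $\sigma\le1$, then $\|w^\sigma u\|\lsm\lambda^\sigma$ by \eqref{ell2} with $\kappa=0$. By \eqref{PNV}, the right side of \eqref{tail2} is $O(N^{1-\sigma}\lambda^\sigma)$. This proves \eqref{tail}, and hence the lemma for $s<\min\{1,s_*\}$.

Let $\sigma>1$. Since $\sigma-1<1/2$, the case just proved gives $\|D_Vu\|_{H^{\sigma-1}}+\|u\|_{H^{\sigma-1}}\lsm\lambda^\sigma$. This controls the first two terms in \eqref{tail2}. Together with Lemma \ref{lem:hardy} and \eqref{ell3}, it also gives
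$$
\|w^\sigma u\|+\|w^{\sigma-1}D_0u\|\lsm\lambda^\sigma.
$$
We have $|\zeta_NV|\lsm N^{2-\sigma}w^{\sigma-1}$ and $|\nabla(\zeta_NV)|\lsm N^{2-\sigma}w^\sigma$. Therefore
$$
\|P_N(Vu)\|\lsm\|(1-\zeta_N)Vu\|+N^{-1}\big(\|D_0(\zeta_NVu)\|+\|\zeta_NVu\|\big)\lsm N^{1-\sigma}\lambda^\sigma,
$$
and \eqref{tail} follows.
\end{proof}

We record some consequences for $0\le s<s_*$. First, $Y^{s,b}\subset C(\R;H^s)\cap L^\infty(\R;H^s)$ if $b>1/2$. Second, since $s_*>1/2$, the map $D_V:H^{1/2}\to H^{-1/2}$ defined by spectral calculus agrees with the differential expression. Third, $H^{1/2}(\R^{1+3})$ embeds densely in $Y^{0,1/2}$, so $Y^{s,-a}$ is a space of distributions for $a\le1/2$. Hence, if $G\in Y^{s,-a}$ with $a<1/2$, and if $\psi$ lies in $Y^{s,b}_T$ with $b>1/2$ or in $C([-T,T];H^{1/2})$, then the distributional equation $(i\partial_t-D_V)\psi=-G$ on $|t|<T$ is equivalent to Duhamel's formula.

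The last linear ingredient is local smoothing. The estimate \eqref{morrey} below is the Morrey-type estimate of Danesi \cite{Dan}, an endpoint of the estimates of Cacciafesta and S\'er\'e \cite{CS}. We include a short proof based on dilations.

\begin{lem}[Local smoothing]\label{lem:smooth}
If $0\le\kappa<1/2$ and $\kappa'>\kappa$, then $\|w^\kappa\psi\|\lsm\|\psi\|_{Y^{0,\kappa'}}$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{morrey}
\int_\R\|e^{-ith}f\|_{L^2(B_R)}^2\dd t\lsm R\|f\|^2,\qquad R>0.
\end{equation}
By Kato's criterion \cite[Theorem XIII.25]{RS}, this is equivalent to
\begin{equation}\label{kato}
\|\one_{B_R}\one_S(h)\|_{L^2\to L^2}^2\lsm R|S|\qquad\text{for all bounded intervals }S.
\end{equation}

Let $\lambda>0$, $g\in C_c^\infty(B_R)$ and $v=(h+i\lambda)^{-1}g$. The unitary dilations $U_\theta f=e^{3\theta/2}f(e^\theta\cdot)$ preserve $\Dom(h)$ and satisfy $U_\theta hU_{-\theta}=e^{-\theta}h$. Thus $U_\theta v=(e^{-\theta}h+i\lambda)^{-1}U_\theta g$ is differentiable at $\theta=0$, with derivative
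$$
\dot v=h(h+i\lambda)^{-2}g+(h+i\lambda)^{-1}(x\cdot\nabla+\tfrac32)g.
$$
For $u\in\Dom(h)$ the factor $x_k$ cancels the Coulomb singularity, so
$$
\|\nabla(x_k\chi(x/R)u)\|=\|D_0(x_k\chi(x/R)u)\|\lsm R\|hu\|+\|u\|.
$$
Integrating by parts, $|(x\cdot\nabla g,u)|\lsm\|g\|(R\|hu\|+\|u\|)$. By duality, $\|\dot v\|\lsm(R+\lambda^{-1})\|g\|$.

If $S=(z,e^\theta z]\subset[\lambda,2\lambda]$, then $\theta\le|S|/\lambda$ and
$$
\|\one_S(h)v\|^2=\|\one_{(z,\infty)}(h)v\|^2-\|\one_{(z,\infty)}(h)U_{-\theta}v\|^2\le2\theta\|v\|\|\dot v\|.
$$
Negative intervals are treated in the same way. Since $\|v\|\le\lambda^{-1}\|g\|$ and $\|\one_S(h)g\|\lsm\lambda\|\one_S(h)v\|$, we obtain
\begin{equation}\label{kato2}
\|\one_{B_R}\one_S(h)\|_{L^2\to L^2}^2\lsm(R+\lambda^{-1})|S|,\qquad S\subset\pm[\lambda,2\lambda].
\end{equation}
This is \eqref{kato} when $R\ge1/\lambda$. If $R<1/\lambda$ and $u=\one_S(h)u$, then \eqref{ell1} with $\sigma=1/2$ and \eqref{kato2} give
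$$
R^{-1}\|u\|_{L^2(B_R)}^2\lsm\lambda^{-1}\|hu\|_{L^2(B_{2/\lambda})}^2+\lambda\|u\|_{L^2(B_{2/\lambda})}^2\lsm|S|\,\|u\|^2.
$$
So \eqref{kato} holds for all $R$ when $S\subset\pm[\lambda,2\lambda]$. Letting $\lambda\to0$ in \eqref{ell1} shows that $\ker h=\{0\}$. The left side of \eqref{kato} equals the norm of $\one_{B_R}\one_S(h)\one_{B_R}$, which is countably subadditive in $S$. A dyadic decomposition of $S\setminus\{0\}$ now proves \eqref{kato}.

Let $\psi=e^{-itD_V}f$ with $f\in\Dom(D_V)$, and let $\chi_j$ be a smooth cutoff to a small ball around $R_j$. Then $(i\partial_t-D_0+\nu_j|x-R_j|^{-1})(\chi_j\psi)$ is bounded by $C\|f\|$ in $L^\infty_tL^2_x$. We use Duhamel's formula and sum \eqref{morrey} over dyadic $R\le1$. This gives
$$
\|w^\kappa e^{-itD_V}f\|_{L^2(S\times\R^3)}\lsm\|f\|,\qquad|S|=1,\quad\kappa<\tfrac12.
$$
If $\kappa'>1/2$, every $\psi\in Y^{0,\kappa'}$ has the form $\int e^{it\tau}e^{-itD_V}f_\tau\dd\tau$ with $\int\|f_\tau\|\dd\tau\lsm\|\psi\|_{Y^{0,\kappa'}}$. Applying this to smooth localizations of $\psi$ to unit time intervals, and summing the squares, proves the lemma for $\kappa<1/2<\kappa'$. The general case follows by interpolation with the trivial case $\kappa=\kappa'=0$.
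\end{proof}

\subsection{Comparison of Bourgain spaces}
We can now prove \eqref{intro-embed}. Put $\gamma_0=\min\{\gamma,1/2\}$.

\begin{prop}\label{prop:transfer}
Let $|s|<\gamma_0$, $0\le b<1/2$ and $b'>b$. Then
$$
\|\psi\|_{X^{s,b}}\lsm\|\psi\|_{Y^{s,b'}},\qquad \|G\|_{Y^{s,-b'}}\lsm\|G\|_{X^{s,-b}}.
$$
\end{prop}

\begin{proof}
The second estimate is the dual of the first one with $s$ replaced by $-s$. To prove the first, fix
$$
b<\kappa<\kappa'<\min\{b',\tfrac12\},\qquad \tfrac12+|s|<\sigma<\tfrac12+\gamma_0.
$$
For dyadic $\lambda,K\ge1$ let $\psi_{\lambda,K}=\one_{[K,2K)}(\jb{i\partial_t-D_V})\Pi_\lambda\psi$.

\emph{Step 1: large modulations.} Let $\psi^{\rm hi}$ be the sum of the $\psi_{\lambda,K}$ with $K>\lambda/64$. Since $|s|,|s+b|<s_*$, Lemma \ref{lem:equiv} gives
\begin{align*}
\|\psi^{\rm hi}\|_{X^{s,b}}&\lsm\|\jb{i\partial_t}^b\psi^{\rm hi}\|_{L^2_tH^s}+\|\psi^{\rm hi}\|_{L^2_tH^{s+b}}\\
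&\lsm\big\|\jb{D_V}^s\big(\jb{i\partial_t}+\jb{D_V}\big)^b\psi^{\rm hi}\big\|\lsm\|\psi\|_{Y^{s,b}}.
\end{align*}

From now on let $K\le\lambda/64$ and $u=\psi_{\lambda,K}$, normalized by $\|u\|=1$. The time frequencies of $u$ satisfy $\lambda/2\le|\tau|\le3\lambda$. We claim that
\begin{equation}\label{block}
\|u\|_{X^{s,b}}\lsm\lambda^sK^{\kappa'}.
\end{equation}
The function $u$ solves
\begin{equation}\label{ueq}
(i\partial_t-D_0)u=Vu+g,\qquad g=(i\partial_t-D_V)u+m\beta u,\qquad\|g\|\lsm K.
\end{equation}
Applying Lemma \ref{lem:smooth} to $u$ and $D_Vu$, and then using \eqref{ell2}, we get
\begin{equation}\label{uw}
\|w^\kappa u\|\lsm K^{\kappa'},\qquad\|w^\sigma u\|\lsm\lambda^{\sigma-\kappa}K^{\kappa'}.
\end{equation}

\emph{Step 2: spatial frequencies $\lambda/16\le N\le16\lambda$.} Let $L\ge K$ and split $u=(1-\zeta_L)u+\zeta_Lu$. The first term satisfies
$$
\|(1-\zeta_L)u\|\lsm L^{-\kappa}\|w^\kappa u\|\lsm L^{-\kappa}K^{\kappa'}.
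$$
Since $|\zeta_LV|+|\nabla\zeta_L|\lsm L^{1-\kappa}w^\kappa$, equation \eqref{ueq} gives
$$
\|\jb{i\partial_t-D_0}(\zeta_Lu)\|\lsm L^{1-\kappa}\|w^\kappa u\|+K\lsm L^{1-\kappa}K^{\kappa'}.
$$
Hence $\|Q_Lu\|\lsm L^{-\kappa}K^{\kappa'}$. For $L<K$ this bound is trivial. As $b<\kappa$, summing over $L$ yields $\|u\|_{X^{0,b}}\lsm K^{\kappa'}$. This proves \eqref{block} for the frequencies $N\sim\lambda$.

\emph{Step 3: the other spatial frequencies.} For these $N$ we have $|\tau\pm|\xi||\sim\max\{N,\lambda\}$ on the Fourier support of $P_Nu$. We divide \eqref{ueq} by the symbol of $i\partial_t-D_0$ and use $b<\kappa$ to obtain
$$
\|P_Nu\|_{X^{s,b}}\lsm N^s\max\{N,\lambda\}^{\kappa-1}\big(\|P_N(Vu)\|+\|P_Ng\|\big).
$$
If $N>16\lambda$, then \eqref{PNV} and \eqref{uw} give $\|P_N(Vu)\|\lsm N^{1-\sigma}\lambda^{\sigma-\kappa}K^{\kappa'}$. The same bound holds for $\|g\|\lsm K\le\lambda^{1-\kappa}K^\kappa$. Thus
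$$
\|P_Nu\|_{X^{s,b}}\lsm\lambda^sK^{\kappa'}(\lambda/N)^{\sigma-\kappa-s}.
$$
If $N<\lambda/16$, then $\|P_N(Vu)\|\lsm N^{1-\kappa}K^{\kappa'}$. By \eqref{PNPi},
$$
\|P_Ng\|\lsm KN/\lambda+1\lsm\min\{K,N\}\le N^{1-\kappa}K^\kappa.
$$
Thus
$$
\|P_Nu\|_{X^{s,b}}\lsm\lambda^sK^{\kappa'}(N/\lambda)^{1-\kappa+s}.
$$
Both $\sigma-\kappa-s$ and $1-\kappa+s$ are positive, so we may sum over $N$. This proves \eqref{block}.

\emph{Step 4: summation.} For fixed $K$, the time frequency supports of the $\psi_{\lambda,K}$ with $\lambda\ge64K$ have bounded overlap. These functions are therefore almost orthogonal in $X^{s,b}$, and
$$
\|\psi-\psi^{\rm hi}\|_{X^{s,b}}\lsm\sum_KK^{\kappa'}\Big(\sum_\lambda\lambda^{2s}\|\psi_{\lambda,K}\|^2\Big)^{1/2}\lsm\|\psi\|_{Y^{s,b'}},
$$
because $\kappa'<b'$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec:proof}

As in \cite{DFS}, we eliminate the potential. Put $\alpha^0=1$, $\alpha_0=-1$, $\alpha_j=\alpha^j$ and $J_\mu(\psi_1,\psi_2)=\jb{\alpha_\mu\psi_1,\psi_2}$. Repeated indices $\mu$ are summed from $0$ to $3$. In the gauge \eqref{gauge}, Maxwell's equations become
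\begin{equation}\label{wave}
(\partial_t^2-\Delta)A_\mu=J_\mu(\psi,\psi),\qquad\partial_tA_0(0)=0,\qquad\partial_t\bA(0)=-E_0.
\end{equation}
Let $\cF^s$ be the space of pairs of divergence-free vector fields in $H^{s-1/2}$. We allow complex values in the multilinear estimates. The Sobolev product law $H^s\cdot H^s\subset H^{s-3/2}\cap L^1$ gives
\begin{equation}\label{gauss}
\|\nabla\Delta^{-1}\jb{f,g}\|_{H^{s-1/2}}\lsm\|f\|_{H^s}\|g\|_{H^s},\qquad s>0.
\end{equation}
The data satisfying \eqref{constraint} are thus parametrized by $\psi_0\in H^s$ and real $F=(\mathbb PE_0,B_0)\in\cF^s$. For $F=(F_1,F_2)$ define
\begin{align*}
\bA^{\rm df}[F]&=\cos(t|\nabla|)(-\Delta)^{-1}\nabla\times F_2-\frac{\sin(t|\nabla|)}{|\nabla|}F_1,\\
\bA^{\rm cf}[f,g]&=-\frac{\sin(t|\nabla|)}{|\nabla|}\nabla\Delta^{-1}\jb{f,g},\\
A^{\rm in}_\mu[\psi_1,\psi_2]&=\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}J_\mu(\psi_1,\psi_2)(t')\dd t'.
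\end{align*}
The solution of \eqref{wave} with the initial values in \eqref{gauge} is
\begin{equation}\label{A}
A=\big(0,\bA^{\rm df}[F]+\bA^{\rm cf}[\psi_0,\psi_0]\big)+A^{\rm in}[\psi,\psi].
\end{equation}
We need to estimate
\begin{gather*}
\cN_1(F;\psi)=\one_I\,\alpha\cdot\bA^{\rm df}[F]\psi,\qquad
\cN_2(f,g;\psi)=\one_I\,\alpha\cdot\bA^{\rm cf}[f,g]\psi,\\
\cN_3(\psi_1,\psi_2;\psi)=\one_I\,A^{\rm in}_\mu[\psi_1,\psi_2]\alpha^\mu\psi,\qquad
\cR^\pm_t(\psi_1,\psi_2)=\int_0^te^{\pm it'|\nabla|}\,\mathbb P\jb{\alpha\psi_1,\psi_2}(t')\dd t'.
\end{gather*}
The last expression controls the radiated electromagnetic field.

The products in $\cN_j$ are ordinary products of functions, by the following lemma.

\begin{lem}\label{lem:meaning}
Let $s>0$. The maps $\bA^{\rm df}$, $\bA^{\rm cf}$ and $A^{\rm in}$ are bounded from $\cF^s$, $(H^s)^2$ and $C(I;H^s)^2$, respectively, to $C(I;L^2+L^\infty)$. Their parts $P_1A$ have spatial Fourier transforms bounded in $C(I;L^1_\xi)$.
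\end{lem}

\begin{proof}
The statement on $P_1A$ follows from $|\xi|^{-1}\in L^2_{\rm loc}$ and $J_\mu\in C(I;L^1)$. By \eqref{gauss}, $(1-P_1)\bA^{\rm df}$ and $(1-P_1)\bA^{\rm cf}$ are sums of half-waves $e^{\pm it|\nabla|}f_\pm$ with $f_\pm\in H^{s+1/2}$.

If $u=P_Nu$, then $|\int J_\mu(\psi_1,\psi_2)u\dd x|\lsm N^{-s}\|u\|_{L^\infty}\|\psi_1\|_{H^s}\|\psi_2\|_{H^s}$, since one of the spinors must have frequency $\gtrsim N$. Duality and \eqref{KT} with $M=N$ give, for $N\ge2$,
$$
\|P_NA^{\rm in}\|_{C(I;L^2)}\lsm N^{\frac12-\frac1q-s}\|\psi_1\|_{C(I;H^s)}\|\psi_2\|_{C(I;H^s)}.
$$
This is summable in $N$ when $q$ is close to $2$.
\end{proof}

\begin{definition}
A pair $(\cY,\cZ)$ of spaces of spinors on $\R^{1+3}$ is $s$-admissible if
\begin{align}
\|\cN_1(F;\psi)\|_{\cZ}&\lsm\|F\|_{\cF^s}\|\psi\|_{\cY},\label{N1}\\
\|\cN_2(f,g;\psi)\|_{\cZ}&\lsm\|f\|_{H^s}\|g\|_{H^s}\|\psi\|_{\cY},\label{N2}\\
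\|\cN_3(\psi_1,\psi_2;\psi)\|_{\cZ}&\lsm\|\psi_1\|_{\cY}\|\psi_2\|_{\cY}\|\psi\|_{\cY},\label{N3}\\
\sup_{t\in I}\|\cR^\pm_t(\psi_1,\psi_2)\|_{H^{s-1/2}}&\lsm\|\psi_1\|_{\cY}\|\psi_2\|_{\cY}\label{N4}
\end{align}
for all $F\in\cF^s$, $f,g\in H^s$ and $\psi,\psi_1,\psi_2\in\cY\cap C(\R;H^s)$.
\end{definition}

\subsection{Estimates above $H^{1/2}$}
Here the spinors are only assumed to be bounded in $H^s$, as in the uniqueness theorem of \cite{MN2}.

\begin{lem}\label{lem:high}
For $s>1/2$, the pair $(L^\infty_tH^s,L^2_tH^s)$ is $s$-admissible. Moreover, $\cR^\pm_t(\psi_1,\psi_2)$ is continuous in $t\in I$ with values in $H^{s-1/2}$.
\end{lem}

\begin{proof}
Choose $q>2$ with $1-1/q<s$, and let $u=e^{\pm it|\nabla|}f$. We first prove that
\begin{equation}\label{bil}
\|u\phi\|_{L^q(I;H^\sigma)}\lsm\|f\|_{H^{\sigma+1/2}}\|\phi\|_{L^\infty_tH^s},\qquad\sigma\in\{s,-s\}.
\end{equation}
For dyadic $M\le N$, tile frequency space by cubes $c$ of side $M$, with Fourier projections $P_c$. Set
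$$
\Gamma_{N,M}(t)=\Big(\sum_c\|P_cP_Nu(t)\|_{L^\infty}^2\Big)^{1/2}.
$$
By \eqref{KT} and Minkowski's inequality, $\|\Gamma_{N,M}\|_{L^q(I)}\lsm M^{1-1/q}N^{1/2}\|P_Nf\|$.

Fix $t$, and let $M=\min\{N_0,N_1,N_2\}$. Then
$$
\Big|\int P_{N_0}u\,\jb{P_{N_1}\phi,P_{N_2}v}\dd x\Big|\lsm\Gamma_{N_0,M}(t)\|P_{N_1}\phi\|\|P_{N_2}v\|.
$$
Indeed, if $M=N_0$, only boundedly many cubes occur. Otherwise each cube $c$ localizes the higher frequency spinor to a cube of side $O(M)$, and we apply the Cauchy--Schwarz inequality in $c$.

The integral vanishes unless the two largest frequencies are comparable. In that case $N_0^\sigma N_1^sN_2^{-\sigma}\gtrsim M^s$ for both values of $\sigma$. For fixed $M$ we sum over the two comparable frequencies by Cauchy--Schwarz. By duality,
$$
\|u(t)\phi(t)\|_{H^\sigma}\lsm\|\phi(t)\|_{H^s}\sum_MM^{-s}\Big(\sum_{N\ge M}N^{2\sigma}\Gamma_{N,M}(t)^2\Big)^{1/2}.
$$
Taking the $L^q(I)$ norm proves \eqref{bil}.

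By Lemma \ref{lem:meaning}, multiplication by the low frequency part $P_1A$ of each potential is bounded on $H^s$. Hence \eqref{N1} and \eqref{N2} follow from \eqref{bil} with $\sigma=s$.

Next put $W_\pm(t)=\int_0^te^{\pm it'|\nabla|}J_\mu(\psi_1,\psi_2)\dd t'$. Duality, H\"older's inequality and \eqref{bil} with $\sigma=-s$ give
$$
\|W_\pm(t_2)-W_\pm(t_1)\|_{H^{s-1/2}}\lsm|t_2-t_1|^{1-\frac1q}\|\psi_1\|_{L^\infty_tH^s}\|\psi_2\|_{L^\infty_tH^s},\qquad t_1,t_2\in I.
$$
This proves \eqref{N4} and the continuity of $\cR_t^\pm$.

Since $1-1/q>1/2$, the function $W_\pm$ has an extension in $H^\theta(\R;H^{s-1/2})$ for some $\theta>1/2$. The Fourier transform in time of this extension belongs to $L^1(\R;H^{s-1/2})$. Thus, on $I$,
$$
(1-P_1)A^{\rm in}_\mu=\frac{1-P_1}{2i|\nabla|}\big(e^{it|\nabla|}W_-(t)-e^{-it|\nabla|}W_+(t)\big)=\sum_\pm\int e^{it\tau}e^{\pm it|\nabla|}f^\pm_\tau\dd\tau,
$$
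where $\int\|f^\pm_\tau\|_{H^{s+1/2}}\dd\tau\lsm\|\psi_1\|_{L^\infty_tH^s}\|\psi_2\|_{L^\infty_tH^s}$. Now \eqref{N3} follows from \eqref{bil} with $\sigma=s$.
\end{proof}

\subsection{Estimates near $L^2$}
We quote the two nonlinear estimates that close the iteration in the proof of \cite[Theorem 1.1]{DFS}.

\begin{lem}[D'Ancona, Foschi and Selberg \cite{DFS}]\label{lem:DFS}
Let $s>0$, and let $\varepsilon>0$ be sufficiently small depending on $s$. Let $\psi_0\in H^s$ and real $F\in\cF^s$ have norm at most $1$. Then, for arbitrary Schwartz spinors $\psi,\psi_1,\psi_2$,
\begin{align*}
\|\cN_1(F;\psi)+\cN_2(\psi_0,\psi_0;\psi)\|_{X^{s,-1/2+\varepsilon}}&\lsm\|\psi\|_{X^{s,1/2+\varepsilon}},\\
\|\cN_3(\psi_1,\psi_2;\psi)\|_{X^{s,-1/2+\varepsilon}}&\lsm\|\psi_1\|_{X^{s,1/2+\varepsilon}}\|\psi_2\|_{X^{s,1/2+\varepsilon}}\|\psi\|_{X^{s,1/2+\varepsilon}}.
\end{align*}
\end{lem}

In the notation of \cite{DFS}, the two expressions are $A^{\rm hom.}_\mu\alpha^\mu\psi$ and $-\cN(\psi_1,\psi_2,\psi)$, restricted to a time slab. By Lemma \ref{lem:time}, the restriction norm is equivalent to the norm with the cutoff $\one_I$. We now lower the modulation index below $1/2$.

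\begin{lem}\label{lem:low}
For each $0<s<1$ there is $0<b_0<1/2$ such that $(X^{s,b_0},X^{s,-b_0})$ is $s$-admissible.
\end{lem}

\begin{proof}
Mollification and truncation approximate a spinor in $X^{s,b_0}\cap C(\R;H^s)$ by Schwartz functions, both in $X^{s,b_0}$ and in $C(I;H^s)$. By Lemma \ref{lem:meaning}, it therefore suffices to consider Schwartz spinors and $F,f,g\in\bigcap_kH^k$.

Apply Lemma \ref{lem:DFS} at regularity $s/2$, once with $\psi_0=0$ and once with $F=0$. By homogeneity and polarization, \eqref{N1}--\eqref{N3} hold at regularity $s/2$ for the pair
$$
(X^{s/2,\,1/2+\varepsilon},\ X^{s/2,\,-1/2+\varepsilon}).
$$
They also hold at regularity $2$ for the pair $(X^{2,0},X^{2,0})$, where $X^{2,0}=L^2_tH^2$. Indeed, $H^2$ is an algebra, $\bA^{\rm df}$ and $\bA^{\rm cf}$ are then bounded in $L^\infty(I;H^2+W^{2,\infty})$, and
$$
\|A^{\rm in}[\psi_1,\psi_2]\|_{L^\infty(I;H^2)}\lsm\|J(\psi_1,\psi_2)\|_{L^1_tH^2}\lsm\|\psi_1\|_{L^2_tH^2}\|\psi_2\|_{L^2_tH^2}.
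$$
Define $\theta\in(0,1)$ by $s=(1-\theta)s/2+2\theta$. Then take $\varepsilon$ so small that
$$
b_0:=(1-\theta)(\tfrac12+\varepsilon)<\tfrac12.
$$
Interpolation gives \eqref{N1}--\eqref{N3} with $\cY=X^{s,b_0}$ and $\cZ=X^{s,-(1-\theta)(1/2-\varepsilon)}\subset X^{s,-b_0}$.

It remains to prove \eqref{N4}. Increasing $b_0<1/2$ if necessary, we may assume that \eqref{N1} also holds at regularity $s/2$ for $(X^{s/2,b_0},X^{s/2,-b_0})$. Let $f=P_{N_0}f$ be a divergence-free vector field and $u=e^{\pm it|\nabla|}f$. Then $u=\bA^{\rm df}[F]$ with $F=(-\partial_tu(0),\nabla\times f)$, and $\|F\|_{\cF^{s/2}}\lsm N_0^{(1+s)/2}\|f\|$. By duality and Lemma \ref{lem:time}, for $t\in I$,
\begin{align*}
&\Big|\int_0^t\!\!\int u\cdot\jb{\alpha P_{N_1}\psi_1,P_{N_2}\psi_2}\dd x\dd t'\Big|\\
&\qquad\lsm N_0^{\frac{1+s}2}\Big(\frac{N_1}{N_2}\Big)^{\frac s2}\|f\|\,\|P_{N_1}\psi_1\|_{X^{0,b_0}}\|P_{N_2}\psi_2\|_{X^{0,b_0}}.
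\end{align*}
Complex conjugation exchanges the two spinors, so we may assume $N_1\le N_2$. The integral then vanishes unless $N_0\lsm N_2$, and
$$
\|P_{N_0}\cR^\pm_t(P_{N_1}\psi_1,P_{N_2}\psi_2)\|_{H^{s-1/2}}\lsm\Big(\frac{N_0}{N_2}\Big)^{\frac{3s}2}N_1^{-\frac s2}\|P_{N_1}\psi_1\|_{X^{s,b_0}}\|P_{N_2}\psi_2\|_{X^{s,b_0}}.
$$
Summing over $N_1$ and applying Schur's test in $(N_0,N_2)$ proves \eqref{N4}.
\end{proof}

\subsection{Estimates in the full range}

\begin{lem}\label{lem:all}
For each $0<s<s_*$ there is $0<a<1/2$ such that $(Y^{s,b},Y^{s,-a})$ is $s$-admissible for every $b>1/2$.
\end{lem}

\begin{proof}
Choose
\begin{equation}\label{s0s1}
0<s_0<\min\{s,\gamma_0\},\qquad\max\{s,\tfrac12\}<s_1<s_*.
\end{equation}
Let $b_0$ be given by Lemma \ref{lem:low} for $s_0$, and take $b_0<a<1/2$. Proposition \ref{prop:transfer} gives
$$
Y^{s_0,b}\subset X^{s_0,b_0},\qquad X^{s_0,-b_0}\subset Y^{s_0,-a}.
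$$
So $(Y^{s_0,b},Y^{s_0,-a})$ is $s_0$-admissible. Lemma \ref{lem:equiv} gives
$$
Y^{s_1,b}\subset L^\infty_tH^{s_1},\qquad L^2_tH^{s_1}\subset Y^{s_1,-a}.
$$
So $(Y^{s_1,b},Y^{s_1,-a})$ is $s_1$-admissible by Lemma \ref{lem:high}. We interpolate between these two statements, with $t$ fixed in \eqref{N4}. The spaces $\cF^s$ interpolate because $\mathbb P$ is a bounded projection on every Sobolev space.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}[\bf Proof of well-posedness]
Let $a$ be as in Lemma \ref{lem:all}, and fix $1/2<b<1-a$. Suppose that $F$ is real and $\|\psi_0\|_{H^s}+\|F\|_{\cF^s}<R$, where $R\ge1$. Put
$$
G(\psi)=\cN_1(F;\psi)+\cN_2(\psi_0,\psi_0;\psi)+\cN_3(\psi,\psi;\psi)=\one_IA_\mu\alpha^\mu\psi,
$$
with $A$ given by \eqref{A}. The values of $G(\psi)$ for $|t|<T$ depend only on the values of $\psi$ for $|t|<T$.

\emph{Step 1: existence.} Define
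$$
\mathcal T(\psi)=e^{-itD_V}\psi_0+i\int_0^te^{-i(t-t')D_V}G(\psi)(t')\dd t'.
$$
By Lemmas \ref{lem:time}, \ref{lem:equiv} and \ref{lem:all}, there are constants $C_0,C$ such that, on the ball of radius $2C_0R$ in $Y^{s,b}_T$,
\begin{align*}
\|\mathcal T(\psi)\|_{Y^{s,b}_T}&\le C_0R+CT^{1-a-b}R^3,\\
\|\mathcal T(\psi)-\mathcal T(\psi')\|_{Y^{s,b}_T}&\le CT^{1-a-b}R^2\|\psi-\psi'\|_{Y^{s,b}_T}.
\end{align*}
For small $T=T(R)$, the map $\mathcal T$ is a contraction of this ball. Its fixed point $\psi\in C([-T,T];H^s)$ solves the Dirac equation in \eqref{MDC}, and $A\in C([-T,T];L^2+L^\infty)$ by Lemma \ref{lem:meaning}. Since $\mathcal T$ is a continuous real polynomial in $(\psi_0,F,\psi)$, the analytic implicit function theorem shows that $\psi$ is real-analytic in $(\psi_0,F)$.

\emph{Step 2: uniqueness.} For any solution, $A$ solves \eqref{wave} and is therefore given by \eqref{A}. By the remarks after Lemma \ref{lem:equiv}, a solution in $Y^{s,b}_T$ is a fixed point of $\mathcal T$. Suppose that two such solutions agree for $|t|\le t_0$, where $0\le t_0<T$. Then $G(\psi)-G(\psi')$ vanishes for $|t|\le t_0$. Applying \eqref{duh} to the two intervals $t_0<\pm t<t_0+\delta$, we get
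$$
\|\psi-\psi'\|_{Y^{s,b}_{t_0+\delta}}\le C'\delta^{1-a-b}\|\psi-\psi'\|_{Y^{s,b}_{t_0+\delta}}.
$$
The constant $C'$ depends only on $R$ and the norms of $\psi,\psi'$ in $Y^{s,b}_T$. Finitely many steps of a fixed small length $\delta$ give $\psi=\psi'$.

If $s>1/2$ and $\psi\in C([-T,T];H^s)$ is a solution, then $G(\psi)\in L^2_tH^s$ by Lemma \ref{lem:high}. Duhamel's formula places $\psi$ in $Y^{s,b}_T$, so uniqueness holds in $C([-T,T];H^s)$.

\emph{Step 3: conservation of charge.} Extend $\psi$ to an element of $Y^{s,b}$, and let $s_1$ be as in \eqref{s0s1}. Choose $\psi^n\in Y^{s_1,b}$, $\psi_0^n\in H^{s_1}$ and real $F^n\in\cF^{s_1}$ converging to $\psi,\psi_0,F$ at regularity $s$. Let $A^n$ and $G^n$ be the corresponding potential and nonlinearity, and let $\phi^n=\mathcal T(\psi^n)$, computed with the data $(\psi_0^n,F^n)$. Then $G^n$ is bounded in $Y^{s,-a}$ and $\phi^n\to\psi$ in $Y^{s,b}_T$.

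By Lemma \ref{lem:high}, $G^n\in L^2_tH^{s_1}$. Hence $\phi^n\in C_tH^{1/2}$ and $\partial_t\phi^n\in L^2_tH^{-1/2}$ on $[-T,T]$. We may thus pair the equation $(i\partial_t-D_V)\phi^n=-G^n$ with $\varphi\phi^n$, for real $\varphi\in C_c^\infty((-T,T)\times\R^3)$. Since $A^n$ is real, $\im\jb{G^n,\psi^n}=0$. We obtain
$$
\iint\big(|\phi^n|^2\partial_t\varphi+\jb{\alpha\phi^n,\phi^n}\cdot\nabla\varphi\big)\dd x\dd t=2\im\iint\jb{G^n,\varphi(\phi^n-\psi^n)}\dd x\dd t.
$$
Multiplication by $\varphi$ is bounded on $Y^{0,0}$ and $Y^{0,1}$, hence on $Y^{0,a}$. So the right side tends to zero, and
$$
\partial_t|\psi|^2+\nabla\cdot\jb{\alpha\psi,\psi}=0.
$$
As the current belongs to $C_tL^1_x$, the norm $\|\psi(t)\|$ is constant.

\emph{Step 4: the electromagnetic field.} By Step 3 and \eqref{wave}, $\partial_tA_0-\nabla\cdot\bA$ solves the homogeneous wave equation. Its Cauchy data are $0$ and $\nabla\cdot E_0-|\psi_0|^2=0$. Hence \eqref{gauge} holds, and \eqref{wave} gives Maxwell's equations.

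The curl-free part of $E$ is $\nabla\Delta^{-1}|\psi|^2$, which lies in $C_tH^{s-1/2}$ by \eqref{gauss}. Also $\mathbb PE=-\partial_t\mathbb P\bA$ and $B=\nabla\times\mathbb P\bA$, so
\begin{align*}
\mathbb PE&=-\partial_t\bA^{\rm df}[F]-\tfrac12\big(e^{it|\nabla|}\cR^-_t+e^{-it|\nabla|}\cR^+_t\big)(\psi,\psi),\\
B&=\nabla\times\bA^{\rm df}[F]+\frac{\nabla}{2i|\nabla|}\times\big(e^{it|\nabla|}\cR^-_t-e^{-it|\nabla|}\cR^+_t\big)(\psi,\psi).
\end{align*}
By \eqref{N4}, $\cR^\pm_t(\psi,\psi)$ is the uniform limit in $H^{s-1/2}$ of $\cR^\pm_t(\psi^n,\psi^n)$, and these are continuous in $t$ by Lemma \ref{lem:high}. Thus $E,B\in C([-T,T];H^{s-1/2})$. They are continuous polynomials in $(F,\psi)$, so they depend analytically on the data. This proves part (1).
\end{proof}

\begin{proof}[\bf Proof of ill-posedness]
After a translation and a relabeling, $R_1=0$ and $\nu:=\nu_1$ satisfies $\gamma=\sqrt{1-\nu^2}$. Let
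$$
\cW=\Dom(\jb{D_V}^{3/2})=\{v\in H^{1/2}:D_Vv\in H^{1/2}\}.
$$

\emph{Step 1: a bounded functional $c\ne0$ on $\cW$ that vanishes on $\cW\cap H^{s_*}$.} This is a boundary value of the kind used to classify the extensions of $h$; see \cite{CP}. Fix a unit vector $e\in\C^4$ and put
$$
\Omega_\pm=(\cM\pm\gamma)e=(1\pm\gamma+i\nu\alpha_r)e,\qquad\Phi_\pm=r^{-1\pm\gamma}\Omega_\pm.
$$
Since $\Lambda e=e$, we have $\cM\Omega_\pm=\pm\gamma\Omega_\pm$. By \eqref{ode}, $(D_0-\nu/r)\Phi_\pm=0$ for $x\ne0$.

Let $\chi_0\in C_c^\infty$ be equal to $1$ near $0$ and vanish near the other nuclei. Put $\Phi=\chi_0\Phi_-$, and let $\Psi=D_V\Phi$, computed pointwise for $x\ne0$. Both functions have compact support and are $O(r^{-1-\gamma})$. Since $\gamma<1$, we have $r^{1/2}\Phi,r^{1/2}\Psi\in L^2$. For $v\in\cW$ we test $D_Vv$ against $\zeta_L\Phi\in C_c^\infty$ and use Lemma \ref{lem:hardy}. This shows that
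\begin{equation}\label{cdef}
c(v):=\lim_{L\to\infty}\big(v,-i(\alpha\cdot\nabla\zeta_L)\Phi\big)=(D_Vv,\Phi)-(v,\Psi)
\end{equation}
defines a bounded linear functional on $\cW$.

The expression under the limit is bounded by
$$
CL^{\frac12+\gamma}\|v\|_{L^2(B_{2/L})}\lsm\|r^{-s_*}v\|_{L^2(B_{2/L})}.
$$
As $s_*<3/2$, Lemma \ref{lem:hardy} gives $c(v)=0$ for $v\in\cW\cap H^{s_*}$.

On the other hand, $v_+=\chi_0\Phi_+$ belongs to $H^{1/2}\cap W^{1,1}$, and
$$
D_Vv_+=(m\beta+V+\nu/r)v_+-i(\alpha\cdot\nabla\chi_0)\Phi_+\in H^{1/2}.
$$
So $v_+\in\cW$. Since $(1-\gamma-i\nu\alpha_r)\alpha_r(1+\gamma+i\nu\alpha_r)=2\nu^2\alpha_r-2i\nu\gamma$, formula \eqref{cdef} gives
$$
c(v_+)=i\int_{\mathbb S^2}\jb{\alpha_r\Omega_+,\Omega_-}\dd\omega=8\pi\nu\gamma\ne0.
$$

\emph{Step 2: the linear flow.} Take $\eta\in C_c^\infty(0,1)$ with $\int\eta=1$, and put $\eta_n(t)=n\eta(nt)$. The operators
$$
\int\eta_n(t)e^{-itD_V}\dd t=\widehat\eta(D_V/n)
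$$
map $L^2$ boundedly to $\cW$, and they converge strongly to the identity on $\cW$. Hence $\ell_n(f)=c(\widehat\eta(D_V/n)f)$ is a bounded functional on $L^2$, and $\ell_n(v_+)\ne0$ for all $n\ge n_0$. For these $n$, the kernel of $\ell_n$ in $\mathcal S(\R^3)$ is a closed proper subspace. By Baire's theorem there is $f\in\mathcal S(\R^3)$ with $\ell_n(f)\ne0$ for all $n\ge n_0$.

\emph{Step 3: the nonlinear flow.} Fix $1/2<s<s_*$. For $\epsilon\in(-1,1)$, let $\psi^\epsilon$ be the solution from part (1) with $\psi_0=\epsilon f$ and $F=0$. These solutions exist on a common interval $[-T,T]$. For $n\ge n_0$ with $n>1/T$, put $v_n^\epsilon=\int\eta_n\psi^\epsilon\dd t$. The Dirac equation gives
$$
D_Vv_n^\epsilon=\int\big(-i\eta_n'\psi^\epsilon+\eta_nG(\psi^\epsilon)\big)\dd t.
$$
By part (1) and Lemma \ref{lem:high}, both $v_n^\epsilon$ and $D_Vv_n^\epsilon$ are real-analytic in $\epsilon$ with values in $H^s\subset H^{1/2}$. Moreover, $G(\psi^\epsilon)=O(\epsilon^3)$ in $L^2_tH^s$. Thus $c(v_n^\epsilon)$ is real-analytic on $(-1,1)$, and for each fixed $n$,
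$$
c(v_n^\epsilon)=\epsilon\,\ell_n(f)+O(\epsilon^3).
$$
Each of these functions has at most countably many zeros. We can therefore choose an arbitrarily small $\epsilon$ with $c(v_n^\epsilon)\ne0$ for all large $n$.

If $\psi^\epsilon\in L^1([0,T'];H^{s_*})$ for some $T'>0$, then $v_n^\epsilon\in H^{s_*}$ for large $n$. Step 1 then gives $c(v_n^\epsilon)=0$, a contradiction. Finally, any solution whose spinor is continuous with values in $H^{s_*}$ would coincide with $\psi^\epsilon$ near $t=0$, by the uniqueness in $C_tH^s$. This proves part (2).
\end{proof}

\end{document}
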